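\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\tS}{\widetilde S}
\newcommand{\tT}{\widetilde T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\re}{Re}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

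\begin{document}

\title[Generic points and deviation spectra of Maharam measures]
{Generic points and deviation spectra of Maharam measures for self-similar translation flows on Abelian covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the flow along the stable leaves of a linear pseudo-Anosov map on a $\Z^d$-cover of a compact translation surface. Artigiani, Castorrini, Ravotti and Tumarkin found the asymptotics of its ergodic integrals for Maharam measures with small parameter and observables with non-zero mean. We prove their formula for every parameter, uniformly in the starting point and with a rate. We then determine all generic points, and we estimate the time that an arbitrary orbit spends in a large compact set. Finally, we drop the assumption on the mean and show that every Maharam measure has a \emph{finite} deviation spectrum: at its generic points, the ergodic integrals of smooth compactly supported observables have only finitely many growth exponents. This finiteness comes from the finite length of a holonomic $\cD$-module.
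\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}
A translation surface carries a flat metric with isolated cone points and, in each direction, a straight-line flow. When the surface is compact, the ergodic integrals of a typical such flow are understood in two steps. Unique ergodicity gives the leading term along every orbit. The theorems of Zorich \cite{Zor} and Forni \cite{For} then show that the integrals of smooth observables have growth exponents in a finite set, the \emph{deviation spectrum}.

We carry out both steps on $\Z^d$-covers, for flows that are \emph{self-similar}, that is, renormalized by a pseudo-Anosov map. Here the unique invariant measure is replaced by the infinite \emph{Maharam measures} $\mu_r$, $r\in\R^d$. Artigiani, Castorrini, Ravotti and Tumarkin \cite[Theorem E]{ACRT} obtained an asymptotic formula for $\int_0^t f(\phi_sx)\dd s$ under three assumptions: $r$ is small, $x$ has the same drift in the cover as a $\mu_r$-typical point, and $\mu_r(f)\neq0$. Our purpose is to describe what happens without them.

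\subsection{Some previous results}
Three lines of work lead to this problem.
\begin{enumerate}
\item For horocycle flows on $\Z^d$-covers, the Maharam measures were constructed by Babillot and Ledrappier \cite{BL}. Ledrappier and Sarig \cite{LS} studied ergodic integrals, and Sarig and Schapira \cite{SS} characterized the generic points by their drift. Their theorem is the model for Theorem \ref{B}.
\item For the infinite staircase, the invariant measures are classified in \cite{ANSS,HHW}, and Lebesgue-typical orbits in quadratic directions are treated in \cite{ADDS}. Dolgopyat and Sarig \cite{DS} recently found the generic points on this surface in all directions of bounded type. Neither their setting nor ours contains the other.
\item For general self-similar covers, invariant measures were studied by Pollicott and Sharp \cite{PS} and classified by Tumarkin \cite{Tum}. Bruin, Fougeron, Ravotti and Terhesiu \cite{BFRT} expanded the ergodic integrals at Lebesgue-typical points, and \cite{ACRT} reached the Maharam measures close to Lebesgue measure.
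\end{enumerate}

\subsection{Setting}
We work in the setting of \cite{ACRT}. Let $S$ be a compact translation surface and $T$ an affine automorphism with derivative $\operatorname{diag}(\lambda^{-1},\lambda)$, where $\lambda>1$. Let $\tS\to S$ be a connected unbranched cover with deck group $\{D_g:g\in\Z^d\}$, $d\ge1$. We assume that $T$ has a lift $\tT$ which commutes with the deck group. We write $\tS_0$ for the set of non-singular points and $\phi_t$ for the horizontal flow. Starting points $x$ are always assumed to have an infinite forward orbit, and we put
\[
n=n(t)=\lceil\log_\lambda t\rceil .
\]
For $1\le p\le\infty$, the space $C^p_c(\tS)$ consists of the functions $\tS_0\to\C$ which vanish outside a compact subset of $\tS$ and have bounded continuous flat derivatives up to order $p$.

Fix a fundamental domain $\cF$ made of Markov rectangles, and define $g_j(x)\in\Z^d$ by $\tT^jx\in D_{g_j(x)}\cF$. Up to a bounded error, $g_j-g_0$ is the $j$-th Birkhoff sum of the Frobenius function of \cite{ACRT}. In Section \ref{sec:markov} we construct the following objects.
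\begin{itemize}
\item A real-analytic function $P$ on $\R^d$, with gradient $v_r$ and positive definite Hessian $\Gamma_r$. The map $r\mapsto v_r$ is a diffeomorphism onto the interior of a polytope $\cP$. For $v\in\cP$ we put $H(v)=\inf_r(P(r)-r\cdot v)$.
\item The Maharam measures $\mu_r$, which are flow-invariant and satisfy $\mu_r\circ D_g=e^{r\cdot g}\mu_r$. For $f\in C^1_c(\tS)$, the function $\widehat f(r)=\mu_r(f)$ is real-analytic.
\item A self-similar length $\ell_r(x,t)$ of the orbit segment from $x$ to $\phi_tx$. It satisfies $\ell_r(x,t)\asymp e^{nP(r)-r\cdot g_n(x)}$.
\end{itemize}
In the notation of \cite{ACRT}, $e^{P(r)}=\lambda\rho(r)$ and $\Gamma_r=-\Sigma_r$. We set $Z_n(x)=(g_n(x)-nv_r)/\sqrt n$. Under the normalized restriction of $\mu_r$ to $\cF$, it converges in law to the centered Gaussian with covariance $\Gamma_r$, whose density we denote by $\varphi_r$.

\subsection{Main results I: asymptotics and generic points}

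\begin{bigthm}[Asymptotics for all Maharam measures]\label{A}
Let $f\in C^1_c(\tS)$. The following estimates hold as $t\to\infty$, uniformly in $x\in\tS$.
\begin{enumerate}
\item Let $r\in\R^d$ and suppose that $\widehat f\not\equiv0$. Let $q$ be the first non-zero homogeneous term of the Taylor series of $\widehat f$ at $r$, and let $k$ be its degree. Then
\[
\int_0^tf(\phi_sx)\dd s=\frac{\ell_r(x,t)}{n^{(d+k)/2}}\Big(\big(q(-\nabla)\varphi_r\big)(Z_n(x))+O(n^{-1/2})\Big).
\]
\item If $\widehat f\equiv0$, then for every $r$ there is $\delta>0$ such that the integral is $O(t^{-\delta}\ell_r(x,t))$.
\item Let $V\subset\inter\cP$ be compact. If $g_n(x)/n\in V$, and $r_n$ is defined by $v_{r_n}=g_n(x)/n$, then
\[
\int_0^tf(\phi_sx)\dd s=\frac{\ell_{r_n}(x,t)}{(2\pi n)^{d/2}\sqrt{\det\Gamma_{r_n}}}\Big(\mu_{r_n}(f)+O(n^{-1})\Big).
\]
\end{enumerate}
\end{bigthm}

When $\mu_r(f)\ne0$, the main term in the bracket in (i) is $\mu_r(f)\varphi_r(Z_n(x))$. This is the formula of \cite[Theorem E]{ACRT}, now for every $r$ and every $x$. In a formula of that kind the error dominates once $Z_n(x)$ is large. Part (iii) does not have this defect.

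A point $x$ is \emph{generic} for a non-zero Radon measure $m$ if
\[
\frac{\int_0^tf_1(\phi_sx)\dd s}{\int_0^tf_2(\phi_sx)\dd s}\longrightarrow\frac{m(f_1)}{m(f_2)}
\]
for all continuous compactly supported $f_1,f_2$ with $m(f_2)\neq0$.

\begin{bigthm}[Classification of generic points]\label{B}
A point $x$ is generic for $\mu_r$ if and only if $g_j(x)/j\to v_r$. The multiples of the measures $\mu_r$ are the only Radon measures that have a generic point.
\end{bigthm}

If $g_j(x)/j$ approaches $\partial\cP$, no measure describes the orbit (Proposition \ref{prop:surgery}). The size of the ergodic integrals can still be found.

\begin{bigthm}[Growth along every orbit]\label{C}
For every compact $E_0\subset\tS$ there is a compact $E_1\subset\tS$ with the following property. Let $f\ge0$ be continuous, compactly supported and positive on $E_1$. Then, as $t\to\infty$ and uniformly in $x\in E_0$,
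\[
\log\int_0^tf(\phi_sx)\dd s=nH(\bar v)+O(\log n),
\]
where $\bar v$ is the point of $\cP$ closest to $g_n(x)/n$. No main term independent of $f$ achieves an error $o(\log n)$ for all orbits.
\end{bigthm}

\subsection{Main results II: the deviation spectrum}
We now allow arbitrary smooth observables. Let $\Theta(w,u)$ be the characteristic polynomial, in the variable $u$, of the transition matrix twisted by $w\in(\C^*)^d$; see \eqref{eq:M}. It is closely related to McMullen's Teichm\"uller polynomial \cite{McM}. We say that $w$ is \emph{unitary} if all $|w_i|=1$. An irreducible factor of $\Theta$ over $\C$ is \emph{expanding} if it has a zero with $w$ unitary and $|u|>1$. These factors can be read off the action of $T$ on twisted homology (Lemma \ref{lem:homology}).

\begin{bigthm}[Finiteness of the deviation spectrum]\label{D}
Let $r\in\R^d$. For every $f\in C^\infty_c(\tS)$, the exponent
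\[
\alpha_r(f)=\limsup_{t\to\infty}\frac1{\log t}\log^+\Big|\int_0^tf(\phi_sx)\dd s\Big|
\]
is the same at all $\mu_r$-generic points $x$, and the set $\cE_r=\{\alpha_r(f):f\in C^\infty_c(\tS)\}$ is finite. Moreover:
\begin{enumerate}
\item The largest element of $\cE_r$ is $H(v_r)/\log\lambda$. It equals $\alpha_r(f)$ if and only if $\widehat f\not\equiv0$.
\item If $\alpha_r(f)=0$, then $\int_0^tf(\phi_sx)\dd s=O((\log t)^C)$ for some $C$, uniformly in $x\in\tS$.
\item We have $\cE_r=\{0,H(v_r)/\log\lambda\}$ if and only if $\Theta$ has exactly one expanding factor.
\end{enumerate}
\end{bigthm}

On a compact surface, the deviation spectrum is finite because the cohomology has finite dimension. On the cover, the twisted eigenvalues vary continuously with $w$, so one might have expected a continuum of exponents. The largest exponent is $\dim_H\mu_r-1$, by the dimension formula of \cite{BFKT} and \cite[Theorem D]{ACRT}. Both alternatives in (iii) occur, as we show in Appendix \ref{app}.

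\subsection{A road map to the proofs}
We cut an orbit segment into crossings of renormalized Markov rectangles, as in the work of Bufetov \cite{Buf}. The integrals of $f$ over these crossings form an array $c(j,g)$, indexed by the renormalization time $j$ and the position $g$ in the cover.

\smallskip
\noindent\emph{Step 1: the leading eigenvalue.} The Fourier transform of the array evolves by a weighted transfer operator. Fourier inversion gives Theorem \ref{A}; for part (iii) we use the classical saddle point choice of $r$. Smallness of $r$ is used in \cite{ACRT} to control the short pieces of the orbit. We control them through the additivity of $\ell_r$.

\smallskip
\noindent\emph{Step 2: the boundary of $\cP$.} There the saddle point escapes to infinity, and we count paths in the Markov graph instead.

\smallskip
\noindent\emph{Step 3: exponential type.} We show that $\alpha_r(f)\log\lambda$ is the exponential type of the array with respect to a polyhedral norm determined by $v_r$.

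\smallskip
\noindent\emph{Step 4: finite length.} The generating function of the array is meromorphic, with denominators independent of $f$. Differential operators do not increase the exponential type. Distinct types therefore produce a strictly increasing chain of submodules of a holonomic $\cD$-module, and such chains have bounded length. Holonomic modules were applied to coefficient arrays, for other purposes, by Zeilberger \cite{Zei}.

\subsection{Future directions}
Our argument does not compute the intermediate elements of $\cE_r$. We do not know whether their number is bounded independently of $r$. It is also natural to ask for a version of Theorem \ref{D} in directions of bounded type, where no single polynomial $\Theta$ is available.

\subsection{Organization of the paper}
Section \ref{sec:markov} sets up the coding and the measures, and Section \ref{sec:operators} treats the transfer operators. We prove Theorem \ref{A} in Section \ref{sec:integrals}, Theorems \ref{B} and \ref{C} in Section \ref{sec:boundary}, and Theorem \ref{D} in Section \ref{sec:deviation}. Appendix \ref{app} contains the examples.

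\section{Markov rectangles and Maharam measures}\label{sec:markov}

The constructions of this section are standard; compare \cite{ANSS,PS,Tum}.

\subsection{Tiles and plaques}
The map $T$ has a Markov partition \cite[Expos\'e 10]{FLP}. This is a finite cover of $S$ by rectangles with horizontal and vertical sides, whose interiors are disjoint, embedded and free of singularities. The union of the horizontal sides is mapped into itself by $T$, and the union of the vertical sides by $T^{-1}$.

Fix a lift $R_a\subset\tS$ of each rectangle. The \emph{tile} of \emph{position} $(j,g)\in\Z\times\Z^d$ and \emph{type} $a$ is $\tT^{-j}D_gR_a$. We call $j$ its \emph{level}; its width is comparable to $\lambda^j$. A tile includes only its left and bottom sides, so that the tiles of each level partition $\tS_0$. We take $\cF=\bigcup_aR_a$. A \emph{plaque} is a horizontal segment that crosses a tile from side to side. It inherits the position and type of the tile.

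For each component of $\inter R_a\cap\inter(\tT^{-1}D_gR_b)$, draw an edge $e\colon a\to b$ with label $g_e=g$. This defines a finite graph. Since $T$ is mixing and $\lambda>1$, there is $L$ such that any two vertices are joined by at least two paths of every length $\ge L$. A path $\omega$ has a length $|\omega|$ and a label $g(\omega)$, the sum of the labels of its edges. We will use three properties.
\begin{itemize}
\item[(M1)] The paths $\omega$ of length $j$ starting at $a$ index a partition of $R_a$ into horizontal strips $[\omega]$ of height comparable to $\lambda^{-j}$. On $[\omega]$ we have $g_j=g(\omega)$.
\item[(M2)] A plaque of position $(j,g)$ and type $b$ is a disjoint union of plaques of level $j-i$, one for each path $\omega$ of length $i$ ending at $b$. The plaque indexed by $\omega$ has position $(j-i,g-g(\omega))$, and its type is the first vertex of $\omega$.
\item[(M3)] Outside countably many leaves, every compact orbit segment lies in the interior of a tile of non-negative level.
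\end{itemize}
The first two restate the Markov property. For the third, project to $S$. The vertical sides of level $j$ form a decreasing sequence of compact sets, each made of a fixed number of segments of length $O(\lambda^{-j})$. Their intersection is finite. It suffices to discard the leaves above this finite set and the leaves that meet a horizontal side of some level.

\begin{lemma}\label{lem:connected}
Let $\Psi(j,g,a)$ be a function on tiles such that $\Psi(j,g,a)=\Psi(j+1,g+g_e,b)$ for all $j,g$ and all edges $e\colon a\to b$. Then $\Psi$ is constant.
\end{lemma}

\begin{proof}
Tiles whose interiors meet have the same value. So $\Psi$ defines a function almost everywhere on $\tS$, which is constant on each tile and, by (M3), on almost every leaf. There are no horizontal saddle connections or closed leaves. Hence every point of $\tS_0$ can be flowed, forwards or backwards, into the interior of a tile. The function is therefore almost everywhere constant near each point of the connected surface $\tS_0$.
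\end{proof}

\subsection{The pressure and the drift polytope}
For $z\in\C^d$ and $w=(e^{z_1},\dots,e^{z_d})$, put
\begin{equation}\label{eq:M}
M(z)_{ab}=\sum_{e\colon a\to b}e^{z\cdot g_e},\qquad\Theta(w,u)=\det(u-M(z)).
\end{equation}
For real $r$, let $e^{P(r)}$ be the Perron eigenvalue of $M(r)$. Let $h(r)$ and $l(r)$ be the positive right and left eigenvectors with $\sum h_a=\sum l_ah_a=1$. All three depend analytically on $r$. The widths of the rectangles form a left eigenvector of $M(0)$, which gives $P(0)=\log\lambda$.

The numbers $\pi_e=e^{r\cdot g_e-P(r)}h_b/h_a$, for $e\colon a\to b$, are the transition probabilities of a Markov chain. Its labels satisfy the law of large numbers with mean $v_r=\nabla P(r)$ and the central limit theorem with covariance $\Gamma_r=\nabla^2P(r)$. Moreover, $y\cdot\Gamma_ry=0$ only if $y\cdot g_e=\gamma+\sigma_a-\sigma_b$ for some constants $\gamma,\sigma_a$; see \cite[Chapter 4]{PP}.

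Let $\cP$ be the convex hull of the vectors $g(\omega)/|\omega|$, where $\omega$ runs over the simple cycles; compare \cite{MT}. Let $\cK=\{(s,sv):s\ge0,\ v\in\cP\}$. Removing cycles from a path one at a time shows that
\begin{equation}\label{eq:cone}
(|\omega|,g(\omega))\in\cK+O(1)\qquad\text{for every path }\omega .
\end{equation}

\begin{lemma}\label{lem:pressure}
If $\theta\in\R^d\setminus2\pi\Z^d$, the spectral radius of $M(r+i\theta)$ is less than $e^{P(r)}$. The matrix $\Gamma_r$ is positive definite, and $r\mapsto v_r$ is a diffeomorphism from $\R^d$ onto $\inter\cP$.
\end{lemma}

\begin{proof}
The spectral radius is at most $e^{P(r)}$. If equality holds, Wielandt's theorem gives unimodular numbers $\gamma,\sigma_a$ with $e^{i\theta\cdot g_e}=\gamma\sigma_a/\sigma_b$ for all $e\colon a\to b$. Lemma \ref{lem:connected}, applied to $\gamma^{-j}e^{i\theta\cdot g}\sigma_a$, yields $\theta\in2\pi\Z^d$. If $y\cdot\Gamma_ry=0$, the same lemma applied to $y\cdot g-j\gamma+\sigma_a$ yields $y=0$.

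Thus $r\mapsto v_r$ is a diffeomorphism onto an open set, which lies in $\cP$ by \eqref{eq:cone}. Repeating a cycle shows that $P(r)\ge\max_{v\in\cP}r\cdot v$. So, for $v\in\inter\cP$, the function $P(r)-r\cdot v$ tends to infinity with $|r|$, and it has a critical point.
\end{proof}

The last inequality also shows that $H\ge0$ on $\cP$. Since $H$ is concave and $H(v_0)=\log\lambda$, it is positive on $\inter\cP$.

\subsection{Transverse and leafwise measures}
For a path $\omega$ ending at $b$, and a plaque $J$ of position $(j,g)$ and type $b$, put
\[
\vartheta_r([\omega])=e^{r\cdot g(\omega)-|\omega|P(r)}h_b(r),\qquad\ell_r(J)=e^{jP(r)-r\cdot g}\,l_b(r).
\]
By the eigenvector equations, these are additive under the subdivisions (M1) and (M2). Subdividing $L$ times produces at least two pieces. Their relative masses belong to a finite list of continuous functions of $r$ with values in $(0,1)$. Hence $\vartheta_r$ defines a non-atomic measure on the vertical side of each $R_a$. For the same reason there is $\kappa<1$ such that, locally uniformly in $r$,
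\begin{equation}\label{eq:decay}
\ell_r(J)=O\big(\kappa^{i}\ell_r(J')\big)\qquad\text{if $J\subset J'$ and their levels differ by $i$.}
\end{equation}

On $D_gR_a$, define $\mu_r$ as the product of horizontal length and $e^{r\cdot g}\vartheta_r$. In a tile of position $(j,g)$ with $j\ge0$, the measure $\mu_r$ is then the product of horizontal length and a copy of $e^{r\cdot g-jP(r)}\vartheta_r$. By (M3) it is flow-invariant, and it has full support.

Any other invariant Radon measure with the same scaling gives the tiles transverse masses $e^{r\cdot g}h_b^{(j)}\ge0$, with $h^{(j)}=M(r)h^{(j+1)}$. By the Perron--Frobenius theorem it is a multiple of $\mu_r$. So these are the Maharam measures of \cite{ACRT,Tum}. Under $\mu_r|_{R_a}$, the itinerary of a point is the Markov chain $(\pi_e)$. In particular, $g_j/j\to v_r$ almost everywhere, and $Z_n$ has the limit law stated in the introduction.

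Let $I=\{\phi_sx:0\le s<t\}$ with $t\ge1$. Up to an endpoint, $I$ is the disjoint union of the maximal plaques contained in it. We define $\ell_r(x,t)$ as the sum of $\ell_r(J)$ over these \emph{maximal plaques}.

\begin{lemma}\label{lem:segments}
There is $k_0$ such that the following statements hold, uniformly in $x$ and $t$ and locally uniformly in $r$.
\begin{enumerate}
\item The segment $I$ meets $O(1)$ plaques of level $n$. It contains a plaque of level $n-k_0$ and none of level greater than $n+k_0$. It has $O(1)$ maximal plaques of each level, and those of negative level lie in at most two plaques of level $0$.
\item If a plaque $J$ of position $(j,g)$ meets $I$, and $j\le n+k_0$, then
\[
(n,g_n(x))-(j,g)\in\cK+O(1).
\]
\item We have $\ell_r(x,t)\asymp e^{nP(r)-r\cdot g_n(x)}$, and $\ell_r(J)=O(\kappa^{n-j}\ell_r(x,t))$ for $J$ as in \textup{(ii)}.
\end{enumerate}
\end{lemma}

\begin{proof}
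The first claims in (i) follow by comparing lengths. A maximal plaque of level $j$ lies, for each $j'>j$, in the first or the last plaque of level $j'$ that meets $I$. This gives the rest of (i).

The segment $\tT^nI$ has length at most $1$. So plaques that meet $I$ and satisfy $|j-n|\le k_0$ have $g=g_n(x)+O(1)$. Now (ii) follows from (M2) and \eqref{eq:cone}, and (iii) follows from (i) and \eqref{eq:decay}.
\end{proof}

\section{Weighted transfer operators}\label{sec:operators}

Let $W$ be the disjoint union of the open vertical sides of the $R_a$, one for each $a$. We write its points as $(a,y)$, where $y$ is the height. Let $B_p$ be the Banach space of functions on $W$ with $p$ bounded continuous derivatives. If $y_e$ is the height of the bottom of the strip $[e]$, we set
\[
(\cL_zG)(b,y)=\sum_{e\colon a\to b}e^{z\cdot g_e}\,G(a,y_e+y/\lambda).
\]
This operator is a Laurent polynomial in $w$.

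Given $f\in C^p_c(\tS)$ and $j\ge0$, let $c(j,g)(b,y)$ be the integral of $f$ over the image under $\tT^{-j}D_g$ of the plaque of $R_b$ at height $y$. We put $c(j,g)=0$ for $j<0$. By (M2), the finite sums
\begin{equation}\label{eq:G}
G_j(z)=\sum_ge^{z\cdot g}c(j,g)\in B_p\qquad\text{satisfy}\qquad G_j(z)=\cL_z^jG_0(z).
\end{equation}
The array $c$ is supported in $\cK+O(1)$, and $\mu_r(f)=\vartheta_r(G_0(r))$. Estimates for $c$ extend to plaques at height $0$ by continuity.

The next proposition rests on the familiar triangular form of transfer operators of piecewise affine maps; see \cite{BKL}, and \cite{FGL,ACRT} for the corresponding resonances.

\begin{proposition}\label{prop:resolvent}
Let $1\le p<\infty$ and $Q_p(w,u)=\prod_{i=0}^{p-1}\Theta(w,\lambda^iu)$. On the domain
\[
\Omega_p=\{(w,u):|u|>\lambda^{-p}e^{P(\re z)}\},
\]
the operator $Q_p(w,u)(u-\cL_z)^{-1}$ on $B_p$ is holomorphic in $(w,u)$. The spectrum of $\cL_z$ in this domain consists of the roots of $Q_p(w,\cdot)$, with their algebraic multiplicities.
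\end{proposition}

\begin{proof}
We have $\partial_y\cL_z=\lambda^{-1}\cL_z\partial_y$ and $\|\cL_z^j\|_{B_0}=O(e^{jP(\re z)})$. The kernel of $\partial_y^p$ is finite-dimensional and invariant. Filtering it by degree makes $\cL_z$ block triangular there, with diagonal blocks $\lambda^{-i}M(z)$, $0\le i<p$, acting on row vectors. The map $\partial_y^p$ identifies the quotient by this kernel with $B_0$, and the induced operator with $\lambda^{-p}\cL_z$. The resolvent of the latter is holomorphic on $\Omega_p$. Choose a closed complement of the kernel and invert the resulting triangular operator, using Cramer's rule on the finite block.
\end{proof}

In particular, $e^{P(r)}$ is a simple eigenvalue of $\cL_r$ on $B_1$, and the rest of the spectrum lies in a smaller disc. The spectral projection is $G\mapsto\vartheta_r(G)\,l(r)$. By analytic perturbation theory \cite[Chapter VII]{Kato}, $P$, $l$ and $\vartheta$ extend holomorphically to a neighborhood of $\R^d$. So does $\widehat f(z)=\vartheta_z(G_0(z))$.

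Combining this with Lemma \ref{lem:pressure} and compactness, we obtain the following. Let $r$ range over a compact set, and let $z=r+i\theta$ with $\theta\in[-\pi,\pi]^d$. For every small $\varepsilon>0$ there is $\kappa<1$ such that, in $B_1$,
\begin{equation}\label{eq:gap}
G_j(z)=\one_{\{|\theta|<\varepsilon\}}\,e^{jP(z)}\widehat f(z)\,l(z)+O\big(\kappa^je^{jP(r)}\big).
\end{equation}

\section{Ergodic integrals}\label{sec:integrals}

In this section the constant $\kappa<1$ may increase from line to line.

\begin{proposition}\label{prop:key}
Let $f\in C^1_c(\tS)$, let $r$ range over a compact set, and let $\varepsilon>0$ be small. For all $x$ and $t\ge1$ there is a holomorphic function $\Delta$ on $\{|z-r|<2\varepsilon\}$ such that, with $z=r+i\theta$,
\begin{equation}\label{eq:key}
\int_0^tf(\phi_sx)\dd s=\int_{|\theta|<\varepsilon}\widehat f(z)\Delta(z)\,e^{nP(z)-z\cdot g_n(x)}\frac{\dd\theta}{(2\pi)^d}+O\big(\kappa^n\ell_r(x,t)\big).
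\end{equation}
Moreover, $\Delta=O(1)$ and $\Delta(r)=\ell_r(x,t)e^{-nP(r)+r\cdot g_n(x)}\asymp1$. All constants are independent of $x$, $t$ and $r$.
\end{proposition}

\begin{proof}
For a maximal plaque $J$ of position $(j,g)$ and type $b$, put
\[
\Delta_J(z)=l_b(z)\,e^{(j-n)P(z)-z\cdot(g-g_n(x))},
\]
and let $\Delta=\sum_J\Delta_J$. Lemma \ref{lem:segments} gives $\Delta_J(r)=O(\kappa^{n-j})$ and $|g-g_n(x)|=O(1+|n-j|)$. For $|z-r|<2\varepsilon$ we therefore have $\Delta_J(z)=O((\kappa e^{C\varepsilon})^{n-j})$. If $\varepsilon$ is small, this is again $O(\kappa^{n-j})$ with a larger $\kappa<1$. The claims about $\Delta$ follow.

Suppose that $j\ge0$. Fourier inversion in \eqref{eq:G}, together with \eqref{eq:gap}, gives
\[
\int_Jf=\int_{|\theta|<\varepsilon}\widehat f(z)\Delta_J(z)\,e^{nP(z)-z\cdot g_n(x)}\frac{\dd\theta}{(2\pi)^d}+O(\kappa^j\ell_r(J)).
\]
By Lemma \ref{lem:segments}, these errors add up to $O((n+1)\kappa^n\ell_r(x,t))$.

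Since $\re P(z)\le P(r)$, the plaques with $j<0$ contribute $O(\kappa^n\ell_r(x,t))$ to the right side of \eqref{eq:key}. They contribute $O(1)$ to the left side. If that contribution is non-zero, the segment meets a plaque $J$ of level $0$ that intersects the support of $f$. In that case $1\asymp\ell_r(J)=O(\kappa^n\ell_r(x,t))$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Part (ii) is immediate from \eqref{eq:key}. For the other parts, put $E(\theta)=P(r+i\theta)-P(r)-i\theta\cdot v_r$. Then
\[
E(\theta)=-\tfrac12\theta\cdot\Gamma_r\theta+E_3(\theta)+O(|\theta|^4),
\]
where $E_3$ is a cubic form. If $\varepsilon$ is small, there is $c_0>0$ such that both $\re E(\theta)$ and $-\frac12\theta\cdot\Gamma_r\theta$ are at most $-c_0|\theta|^2$ for $|\theta|<\varepsilon$. The main term of \eqref{eq:key} equals
\begin{equation}\label{eq:main}
\ell_r(x,t)\int_{|\theta|<\varepsilon}\widehat f(z)\frac{\Delta(z)}{\Delta(r)}\,e^{nE(\theta)-i\sqrt n\,\theta\cdot Z_n(x)}\frac{\dd\theta}{(2\pi)^d}.
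\end{equation}
By Cauchy's estimates, the derivatives of $\Delta$ are uniformly bounded on the domain of integration.

In case (i), $\widehat f(z)\Delta(z)/\Delta(r)=q(i\theta)+O(|\theta|^{k+1})$. The integrand is thus
\[
q(i\theta)\,e^{-\frac n2\theta\cdot\Gamma_r\theta-i\sqrt n\,\theta\cdot Z_n(x)}+O\big((|\theta|^{k+1}+n|\theta|^{k+3})e^{-c_0n|\theta|^2}\big).
\]
The error integrates to $O(n^{-(d+k+1)/2})$. The first term may be integrated over all of $\R^d$ at an exponentially small cost, and it gives $n^{-(d+k)/2}(q(-\nabla)\varphi_r)(Z_n(x))$.

In case (iii) we take $r=r_n$, which ranges over a compact set and makes $Z_n(x)=0$. For a linear form $E_1$ with bounded coefficients, the integrand in \eqref{eq:main} is
\[
e^{-\frac n2\theta\cdot\Gamma_r\theta}\big(\widehat f(r)+E_1(\theta)+n\widehat f(r)E_3(\theta)\big)+O\big((|\theta|^2+n|\theta|^4+n^2|\theta|^6)e^{-c_0n|\theta|^2}\big).
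\]
The odd terms integrate to zero, and the error integrates to $O(n^{-d/2-1})$.
\end{proof}

\section{Generic points and the boundary of the polytope}\label{sec:boundary}

\subsection{Counting paths}
Let $I$ be the orbit segment from $x$ to $\phi_tx$, with $t$ large. Write $|I\cap E|$ for the time it spends in a set $E$. Fix a plaque $J^*\subset I$ of level $n-k_0$, and let $b^*$ be its type.

\begin{lemma}\label{lem:count}
The following statements hold uniformly in $x$ and $t$.
\begin{enumerate}
\item For every compact $E$ there is $R$ such that $|I\cap E|=O(\#\Pi)$, where $\Pi$ is the set of paths of length $n$ with label within $R$ of $g_n(x)$.
\item For every $R'$ there is a compact $E'$ such that $\#\Pi'=O(|I\cap E'|)$, where $\Pi'$ is the set of paths of length $n-k_0$ that end at $b^*$ and have label within $R'$ of $g_n(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply (M2) to the $O(1)$ plaques of level $n$ that meet $I$. For (ii), apply it to $J^*$. All these plaques have position $(n,g_n(x))+O(1)$.
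\end{proof}

The next proof inserts a loop into a path, in the spirit of Kesten's pattern arguments \cite{Kes}.

\begin{proposition}\label{prop:surgery}
For every compact $E\subset\tS$ there are a compact $E'\supset E$ and a constant $C$ such that, for all $x$ and all large $t$,
\[
|I\cap E|\le C\Big(\dist\Big(\frac{g_n(x)}n,\partial\cP\Big)+\frac1n\Big)\,|I\cap E'| .
\]
\end{proposition}

\begin{proof}
Put $N=1+n\dist(g_n(x)/n,\partial\cP)$. The cone $\cK$ is defined by finitely many inequalities $\psi\ge0$, with $\psi$ a non-zero linear form. One of these forms satisfies $\psi(n,g_n(x))=O(N)$. Write $\psi(\omega)=\psi(|\omega|,g(\omega))$. This quantity is additive under concatenation, and \eqref{eq:cone} gives a constant $C_0$ with $\psi(\omega)\ge-C_0$.

Since $\cP$ has interior points, some cycle has $\psi>0$. Repeating it, we find a closed path $\beta$ through all the vertices with $\psi(\beta)\ge C_0+1$. If a path $\omega'$ contains $m$ disjoint copies of cyclic rotations of $\beta$, then
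\[
\psi(\omega')\ge m(C_0+1)-(m+1)C_0=m-C_0 .
\]
Thus a rotation of $\beta$ begins at no more than $|\beta|(\psi(\omega')+C_0)$ places in $\omega'$.

Let $\omega\in\Pi$ and $0\le i\le n/2$. Insert a rotation of $\beta$ after the first $i$ edges of $\omega$. Keep the first $n-k_0-L$ edges of the result, and add $L$ edges so as to end at $b^*$. The new path $\omega'$ belongs to $\Pi'$, for some $R'$ depending only on $R$. The pair $(\omega',i)$ determines $\omega$ up to $O(1)$ choices. Since $\psi(\omega')=O(N)$, each $\omega'$ occurs with only $O(N)$ values of $i$. Therefore $n\,\#\Pi=O(N\,\#\Pi')$, and Lemma \ref{lem:count} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Suppose that $g_n(x)/n\to v_r$ along a sequence of times, so that $r_n\to r$. Divide the length measure on $I$ by the prefactor in Theorem \ref{A}(iii). The resulting measures converge to $\mu_r$ when tested on $C^1_c(\tS)$. By approximation from above and below, they converge on all continuous compactly supported functions. This proves that the drift condition is sufficient.

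Conversely, let $x$ be generic for $m$, and let $v$ be an accumulation point of the bounded sequence $g_j(x)/j$. By \eqref{eq:cone}, $v\in\cP$. Choose a compact $E$ and a continuous $f_1$ with $0\le f_1\le\one_E$ and $m(f_1)>0$. Choose a continuous compactly supported $f_2\ge\one_{E'}$. If $v\in\partial\cP$, Proposition \ref{prop:surgery} gives $m(f_1)/m(f_2)=0$, which is false. So $v=v_r$ for some $r$, and the first paragraph shows that $m$ is a multiple of $\mu_r$. This determines $r$. Hence the accumulation point is unique.
\end{proof}

\subsection{Growth along every orbit}
For a vector $m=(m_e)$ of non-negative weights on the edges, let $m_a$ be the total weight leaving $a$, and put
\[
|m|=\sum_em_e,\qquad g(m)=\sum_em_eg_e,\qquad\mathsf h(m)=\sum_am_a\log m_a-\sum_em_e\log m_e .
\]
The function $\mathsf h$ is concave and homogeneous of degree one. If $|m|=O(n)$, a bounded change in $m$ changes $\mathsf h(m)$ by $O(\log n)$.

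We call $m$ a \emph{circulation} if the weight entering each vertex equals the weight leaving it. The variational principle \cite[Chapter 3]{PP} says that $P(r)$ is the maximum of $\mathsf h(m)+r\cdot g(m)$ over circulations with $|m|=1$. By Legendre duality,
\begin{equation}\label{eq:H}
H(v)=\max\{\mathsf h(m):m\text{ a circulation},\ |m|=1,\ g(m)=v\},\qquad v\in\cP .
\end{equation}

\begin{proof}[Proof of Theorem \ref{C}]
For $x\in E_0$, \eqref{eq:cone} gives $g_n(x)=n\bar v+O(1)$.

For the upper bound, sort the paths in $\Pi$ by their vectors $m$ of edge counts. There are polynomially many such vectors. At most $e^{\mathsf h(m)}$ paths have given edge counts and a given first vertex, since each has probability $e^{-\mathsf h(m)}$ for the chain with transitions $m_e/m_a$.

Hoffman's bound \cite{Hof} states that, if a linear system $Am'=b$ has a non-negative solution, then every $m\ge0$ lies within $C_A|Am-b|$ of such a solution. So $m$ is at bounded distance from a circulation $m'$ with $|m'|=n$ and $g(m')=n\bar v$. By \eqref{eq:H}, $\mathsf h(m)\le nH(\bar v)+O(\log n)$. Now apply Lemma \ref{lem:count}(i).

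For the lower bound, let $m^*$ attain the maximum in \eqref{eq:H} at $\bar v$. Fix a closed path $\beta$ that uses every edge. Write $(n-k_0-L-|\beta|)m^*$ as a non-negative combination of simple cycles, round the coefficients down, and add $\beta$. We obtain an integer circulation $m=nm^*+O(1)$ with all $m_e\ge1$ and $|m|\le n-k_0-L$.

By the BEST theorem \cite{AB}, the connected graph with $m_e$ copies of each edge $e$ has at least $\prod_a(m_a-1)!$ Eulerian circuits. By Stirling's formula, the number of closed paths with edge counts $m$ is therefore at least
\[
\frac{\prod_a(m_a-1)!}{\prod_em_e!}=e^{\mathsf h(m)+O(\log n)}=e^{nH(\bar v)+O(\log n)} .
\]
Extend each of them to a path of length $n-k_0$ that ends at $b^*$. These extensions are distinct and lie in $\Pi'$, for some $R'$ depending only on $E_0$. Lemma \ref{lem:count}(ii) provides $E_1$ and the lower bound.

Finally, a cycle whose mean label is a vertex of $\cP$ codes a periodic point of $T$. Take $x$ on a horizontal ray issuing to the right from a lift of this point. Then $\dist(g_n(x)/n,\partial\cP)=O(1/n)$. By Proposition \ref{prop:surgery}, two admissible observables have integrals whose ratio is at least a constant times $n$. This proves the last assertion.
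\end{proof}

\section{The deviation spectrum}\label{sec:deviation}

\subsection{Exponents as exponential types}
Given a norm on $\R^m$ and an array $c$ on $\Z^m$ with values in a Banach space, its \emph{exponential type} is
\[
\chi(c)=\limsup_{\eta\to\infty}\frac{\log^+|c(\eta)|}{\|\eta\|}.
\]
Fix $r$. Write $\cK=\bigcap_i\{\psi_i\ge0\}$, with finitely many linear forms normalized by $\psi_i(1,v_r)=1$. Since $\cK$ contains no line,
\[
\|\eta\|_r=\max_i|\psi_i(\eta)|
\]
is a norm on $\R^{1+d}$. Let $\chi_r(f)$ be the exponential type, for this norm, of the $B_0$-valued array $c$ associated with $f$ in Section \ref{sec:operators}.

\begin{lemma}\label{lem:type}
If $f\in C^1_c(\tS)$ and $x$ is generic for $\mu_r$, then
\[
\limsup_{t\to\infty}\frac1{\log t}\log^+\Big|\int_0^tf(\phi_sx)\dd s\Big|=\frac{\chi_r(f)}{\log\lambda}.
\]
\end{lemma}

\begin{proof}
By Theorem \ref{B}, $\psi_i(n,g_n(x))=n+o(n)$ for every $i$. Up to a bounded error, the ergodic integral is a sum of $O(n)$ integrals over maximal plaques of non-negative level. Let $\eta$ be the position of one of them, with $c(\eta)\ne0$. Both $\eta$ and $(n,g_n(x))-\eta$ lie in $\cK+O(1)$, the latter by Lemma \ref{lem:segments}. Hence $\|\eta\|_r\le n+o(n)$, which proves the upper bound.

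For the lower bound, assume that $\chi_r(f)>0$, and fix $0<\chi'<\chi_r(f)$ and $\varepsilon>0$. There are $\eta=(j,g)$ with $N=\|\eta\|_r$ arbitrarily large, and $(b,y)\in W$, such that $|c(\eta)(b,y)|\ge e^{\chi'N}$. The tile of position $\eta$ and type $b$ has bounded area, and the vertical derivative of $f$ is bounded. So the integral of $f$ over \emph{every} plaque of this tile has modulus at least $e^{\chi'N}-O(1)$.

Put $n=\lceil(1+\varepsilon)N\rceil$. The vector $(n-j,g_n(x)-g)$ has size $O(N)$, and for large $N$ each $\psi_i$ is at least $\varepsilon N/2$ on it. Thus $n-j\to\infty$, and $(g_n(x)-g)/(n-j)$ stays in a compact subset of $\inter\cP$. Apply Theorem \ref{A}(iii) to the point $D_{-g}\tT^jx$, the time $\lambda^{n-j}$, and a non-zero smooth function $\ge0$ supported inside $R_b$. Since $H>0$ on $\inter\cP$, the time that this orbit segment spends in $R_b$ tends to infinity. In particular, it contains a whole plaque of $R_b$.

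It follows that the orbit of $x$ crosses our tile during some time interval $[t_1,t_2]\subset[0,\lambda^n]$. At one of the times $t_1,t_2$, the ergodic integral has modulus at least $\frac13e^{\chi'N}$. That time tends to infinity with $N$, because $f$ is bounded. The upper limit is therefore at least $\chi'/((1+\varepsilon)\log\lambda)$.
\end{proof}

\subsection{Finiteness}
We use the following facts about the sheaf $\cD$ of holomorphic differential operators on a connected complex manifold $U$; see \cite{Kas} and \cite[Chapter III]{Bjo}. Their algebraic versions go back to Bernstein \cite{Ber}.
\begin{itemize}
\item[(H1)] If $Q\not\equiv0$ is holomorphic, the sheaf $\cO[1/Q]$ is a holonomic $\cD$-module. Its finitely generated submodules, and their quotients by one another, are holonomic.
\item[(H2)] A holonomic module has a characteristic cycle. This is a locally finite sum, with positive integer coefficients, of irreducible closed conic Lagrangian subvarieties of $T^*U$. It is additive in short exact sequences, and its projection to $U$ is the support of the module.
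\end{itemize}

\begin{proposition}\label{prop:finite}
Fix a norm on $\R^m$, a number $A>0$, and a torus $\mathbb T=\{\zeta\in(\C^*)^m:\log|\zeta_i|=\rho_i\}$. There is a relatively compact open polyannulus $U\subset(\C^*)^m$, containing $\mathbb T$, with the following property. Let $Q$ be holomorphic on $U$, without zeros on $\mathbb T$. For $F\in\cO(U)[1/Q]$, let $\chi(F)$ be the exponential type of its Laurent coefficients on $\mathbb T$. Then $\chi$ takes only finitely many values in $[0,A]$.
\end{proposition}

\begin{proof}
Choose $R>\max|\rho_i|$ such that $R\sum|\eta_i|\ge(A+1)\|\eta\|$ for all $\eta$. Put
\[
K=\{\zeta:\max_i\big|\log|\zeta_i|\big|\le R\},\qquad U=\{\zeta:\max_i\big|\log|\zeta_i|\big|<R+1\}.
\]
The exponential type of a sum is at most the largest type of its terms. The operators $\delta_i=\zeta_i\,\partial/\partial\zeta_i$ multiply the coefficient of $\zeta^\eta$ by $\eta_i$, so they do not increase $\chi$.

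If $a$ is holomorphic near $K$, its Laurent coefficients are $O(e^{-(A+1)\|\eta\|})$ by Cauchy's estimates. For $\chi(F)<s<A+1$, the coefficient of $\zeta^\eta$ in $aF$ is then bounded by a constant times
\[
\sum_{\eta'}e^{-(A+1)\|\eta'\|}e^{s\|\eta-\eta'\|}=O(e^{s\|\eta\|}).
\]
Hence $\chi(aF)\le\chi(F)$ whenever $\chi(F)\le A$.

Now suppose that $\chi(F_0)<\dots<\chi(F_N)\le A$, and consider the subsheaves
\[
\cN_i=\cD F_0+\dots+\cD F_i\subset\cO[1/Q].
\]
We claim that the support of $\cN_i/\cN_{i-1}$ meets $K$ for each $i\ge1$. Suppose that it does not. By compactness, there are an integer $\nu$ and an open polyannulus $U'$, with $K\subset U'\subset U$, on which $F_i$ is a section of the $\cO$-module generated by the functions $\delta^\beta F_j$ with $j<i$ and $|\beta|\le\nu$. After multiplication by a power of $Q$, this module becomes a finitely generated ideal sheaf, so it is coherent. As $U'$ is Stein, Cartan's Theorem B gives
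\[
F_i=\sum_{j<i,\ |\beta|\le\nu}a_{j\beta}\,\delta^\beta F_j,\qquad a_{j\beta}\in\cO(U').
\]
This implies $\chi(F_i)\le\chi(F_{i-1})$, a contradiction. The claim follows.

By (H1) and (H2), $N$ is therefore at most the total multiplicity of those components of the characteristic cycle of $\cO[1/Q]$ whose projections meet $K$. Each such component is closed and conic, so it meets the zero section over $K$. By local finiteness, there are only finitely many of them.
\end{proof}

We will apply this to the generating function
\[
G(w,u)=\sum_{j,g}c(j,g)\,u^{-j}w^g=u\,(u-\cL_z)^{-1}G_0(z).
\]
The series converges for $|u|>e^{P(\re z)}$. If $f\in C^p_c(\tS)$, Proposition \ref{prop:resolvent} shows that $Q_pG$ extends holomorphically to $\Omega_p$. We need one more consequence of this.

\begin{lemma}\label{lem:polylog}
Let $f\in C^2_c(\tS)$. Suppose that $G(w,\cdot)$ extends holomorphically to $\{|u|>1\}$ for every unitary $w$. Then $\int_0^tf(\phi_sx)\dd s=O((\log t)^C)$ for some $C$, uniformly in $x$.
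\end{lemma}

\begin{proof}
The function $Q_2G$ is bounded for $w$ unitary and $1\le|u|\le2$. The polynomial $Q_2(w,\cdot)$ has a fixed degree $N$ and a constant leading coefficient. For each $w$ and $j\ge1$ we can thus choose a radius in $(1,1+1/j]$ that differs by at least a constant times $1/j$ from the moduli of all the roots. On the circle of this radius, $G=O(j^N)$.

Cauchy's formula gives $G_j(i\theta)=O(j^N)$, and Fourier inversion gives $c(j,g)=O(j^N)$. Summing over maximal plaques proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
By Lemma \ref{lem:type}, $\alpha_r(f)=\chi_r(f)/\log\lambda$ at every generic point. In particular, $\chi_r(f)\le\log\lambda$.

Apply Proposition \ref{prop:finite} in the variables $\zeta=(u^{-1},w)$, with the norm $\|\cdot\|_r$, with $A=\log\lambda$, and with the torus on which $|u|=2\lambda$ and $w$ is unitary. The polyannulus $U$ does not depend on $Q$. So we may choose $p$ with $U\subset\Omega_p$, and then take $Q=Q_p$, which has no zeros on this torus. For all $f\in C^\infty_c(\tS)$ and all continuous linear forms $\Lambda$ on $B_0$, the types $\chi(\Lambda G)$ lie in one finite set. By the uniform boundedness principle, $\chi_r(f)=\sup_\Lambda\chi(\Lambda G)$. So $\chi_r(f)$ lies in the same set, and $\cE_r$ is finite.

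\smallskip
(i) At a generic point, $\ell_r(x,t)=e^{nH(v_r)+o(n)}$. By Theorem \ref{A}, $\alpha_r(f)\le H(v_r)/\log\lambda$, with strict inequality if $\widehat f\equiv0$. If $\widehat f\not\equiv0$, then $|q(-\nabla)\varphi_r|$ is bounded away from zero on some ball. By the central limit theorem and Fatou's lemma, $Z_n(x)$ lies in this ball infinitely often for a set of $x$ of positive $\mu_r$-measure. Almost all these points are generic, and Theorem \ref{A}(i) gives equality.

\smallskip
(ii) The array $c$ is supported in $\cK+O(1)$. If it has exponential type zero, the series for $G$ converges for $w$ unitary and $|u|>1$. Lemma \ref{lem:polylog} then applies.

\smallskip
(iii) Since $\Theta$ is monic in $u$, we may take its irreducible factors to be monic in $u$. As $\lambda$ is a simple eigenvalue of $M(0)$, exactly one factor $\Theta_1$ vanishes at $w=(1,\dots,1)$, $u=\lambda$. It is expanding, and by analyticity $\Theta_1(e^s,e^{P(s)})=0$ for all $s\in\R^d$.

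Suppose that no other factor is expanding, and let $\widehat f\equiv0$. The domains $\Omega_p$ exhaust $(\C^*)^{d+1}$, so each $\Lambda G$ is meromorphic there. Its polar set has pure codimension one. It is therefore a union of irreducible components of the locally finite family of hypersurfaces $\{\Theta(w,\lambda^iu)=0\}$, $i\ge0$. Recall that an irreducible algebraic hypersurface is also analytically irreducible.

For $z$ near $0$, the leading spectral projection of $G_0(z)$ is $\widehat f(z)l(z)=0$. Hence $G$ is holomorphic near $w=(1,\dots,1)$, $u=\lambda$, and $\{\Theta_1=0\}$ is not a component of the polar set. None of the other components has a point with $w$ unitary and $|u|>1$. For $i=0$ this is our assumption, and for $i\ge1$ it holds because $M(i\theta)$ has spectral radius at most $\lambda$. By uniform boundedness, the hypothesis of Lemma \ref{lem:polylog} is satisfied, and $\alpha_r(f)=0$.

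Conversely, suppose that $\Theta_2\ne\Theta_1$ is expanding. Their resultant in $u$ is a non-zero Laurent polynomial, so it does not vanish on any open set of unitary $w$. By continuity of roots, there are a unitary $w_0=e^{z_0}$ and $|u_0|>1$ with $\Theta(w_0,u_0)=0\ne\Theta_1(w_0,u_0)$. Choose $h'\ne0$ with $M(z_0)h'=u_0h'$. For a path $\omega$ ending at $b$, put
\[
\Phi([\omega])=u_0^{-|\omega|}w_0^{g(\omega)}h'_b .
\]
This set function is additive and of size $O(|u_0|^{-|\omega|})$. Up to its endpoints, every interval of $W$ is a union of strips, with boundedly many of each depth $|\omega|$. So $\Phi$ gives the increments of a uniformly continuous function on $W$ that is not locally constant. Stieltjes integration makes $\Phi$ a continuous linear form on $B_1$, with $\Phi\circ\cL_{z_0}=u_0\Phi$. Moreover, $\Phi(\sigma)\neq0$ for some $\sigma\in C_c^\infty(W)$.

Choose a smooth observable supported inside the rectangles $R_a$ with $G_0(z)=\sigma$. Replacing an observable $f$ by $f\circ D_{-g}$ multiplies $G_0$ by $w^g$. Replacing it by $\lambda f\circ\tT^{-1}$ applies $\cL_z$ to $G_0$. So there is $f\in C^\infty_c(\tS)$ with $G_0(z)=\Theta_1(w,\cL_z)\sigma$. It satisfies $\widehat f\equiv0$, while
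\[
\Phi(G_j(z_0))=u_0^j\,\Theta_1(w_0,u_0)\,\Phi(\sigma).
\]
The derivatives $\partial_yG_j(z_0)$ are bounded, so the supremum norm of $G_j(z_0)$ grows exponentially. Since $G_j(z_0)$ is a sum of $O(j^d)$ terms $w_0^gc(j,g)$, we get $\chi_r(f)>0$. By (i), $0<\alpha_r(f)<H(v_r)/\log\lambda$.
\end{proof}

\appendix
\section{Examples}\label{app}

The expanding factors can be found without a Markov partition.

\begin{lemma}\label{lem:homology}
Let $w=e^z\ne(1,\dots,1)$ be unitary. Then $M(z)$ has the same eigenvalues of modulus greater than $1$ as the action of $\tT$ on the first homology of $S$ twisted by $w$.
\end{lemma}

\begin{proof}
Give a fixed point of $T^j$ the weight $w^g$, where its lifts satisfy $\tT^jx=D_gx$. Only finitely many periodic points lie on the sides of the rectangles, and each has boundedly many codes. So $\operatorname{tr}M(z)^j$ is the sum of the weights, up to $O(1)$.

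Non-singular fixed points have index $-1$, the singular ones have bounded index, and the twisted homology vanishes in degrees $0$ and $2$. By the Lefschetz formula, the trace of $\tT^j$ in degree $1$ is the same sum, up to $O(1)$. The two sequences of traces thus have a bounded difference, which proves the lemma.
\end{proof}

\subsection{Example: the $3\times1$ staircase}
For this $\Z$-cover, the twisted action on the homology of the punctured surface is computed in \cite[Appendix A]{ACRT}. Its characteristic polynomial is
\[
(u-1)\big(u^2-(6+w+w^{-1})u+1\big).
\]
The puncture contributes only an eigenvalue of modulus one. The quadratic factor is irreducible, because its discriminant has simple zeros. It is therefore the only expanding factor, and $\cosh P(r)=3+\cosh r$. By Theorem \ref{D}, a smooth compactly supported function with zero mean for all Maharam measures has ergodic integrals $O((\log t)^C)$ along every orbit.

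\subsection{Example: a cover with intermediate exponents}
For each $g\in\Z^2$, take a horizontal cylinder made of eight unit squares $(1,g),\dots,(8,g)$. Close each even-numbered square into a vertical cylinder. Join $(1,g)$ and $(3,g+(1,0))$ into a vertical cylinder of two squares, and do the same with $(5,g)$ and $(7,g+(0,1))$. All cone angles are $4\pi$, both on this surface and on its quotient by $\Z^2$. So the cover is unbranched.

The horizontal and vertical multitwists, with derivatives $\left(\begin{smallmatrix}1&8\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$, commute with the deck group. Let $\tT$ be their product; a linear change of coordinates makes its derivative diagonal.

In twisted homology, the vertical multitwist sends the horizontal core curve $\gamma$ to $\gamma+\gamma'$, where $\gamma'$ is a combination of vertical core curves. The horizontal multitwist sends $\gamma'$ to $\gamma'+\tau\gamma$. For unitary $w$, counting intersections gives
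\[
\tau=4\cdot2+|1+w_1|^2+|1+w_2|^2 .
\]
Thus $\tT$ has the two eigenvalues determined by $u+u^{-1}=2+\tau$.

Now reduce the second coordinate of $g$ modulo $2$. The result is a $\Z$-cover of a compact surface with sixteen squares, whose twisted homology is the sum of the cases $w_2=1$ and $w_2=-1$. It has the two distinct expanding factors
\[
u^2-(16+w+w^{-1})u+1\qquad\text{and}\qquad u^2-(12+w+w^{-1})u+1 .
\]
By Theorem \ref{D}(iii), every Maharam measure on this cover has an exponent strictly between $0$ and the largest one.

\begin{thebibliography}{99}

\bibitem{AB} T. van Aardenne-Ehrenfest and N. G. de Bruijn, \emph{Circuits and trees in oriented linear graphs}, Simon Stevin \textbf{28} (1951).

\bibitem{ANSS} J. Aaronson, H. Nakada, O. Sarig and R. Solomyak, \emph{Invariant measures and asymptotics for some skew products}, Israel J. Math. \textbf{128} (2002).

\bibitem{ACRT} M. Artigiani, R. Castorrini, D. Ravotti and Y. Tumarkin, \emph{Maharam-Pollicott-Ruelle resonances and self-similar translation flows on Abelian covers}, arXiv:2607.11482.

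\bibitem{ADDS} A. Avila, D. Dolgopyat, E. Duryev and O. Sarig, \emph{The visits to zero of a random walk driven by an irrational rotation}, Israel J. Math. \textbf{207} (2015).

\bibitem{BL} M. Babillot and F. Ledrappier, \emph{Geodesic paths and horocycle flow on abelian covers}, in Lie groups and ergodic theory (Mumbai, 1996), Tata Inst. Fund. Res., 1998.

\bibitem{BFKT} P. Berk, K. Fr\k{a}czek, \L. Kotlewski and F. Trujillo, \emph{On measures and semiconjugacies for affine interval exchange transformations}, arXiv:2511.05069.

\bibitem{Ber} I. N. Bernstein, \emph{The analytic continuation of generalized functions with respect to a parameter}, Funct. Anal. Appl. \textbf{6} (1972).

\bibitem{Bjo} J.-E. Bj\"ork, \emph{Analytic $\mathcal D$-modules and applications}, Kluwer, 1993.

\bibitem{BFRT} H. Bruin, C. Fougeron, D. Ravotti and D. Terhesiu, \emph{On asymptotic expansions of ergodic integrals for $\Z^d$-extensions of translation flows}, preprint, 2024.

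\bibitem{Buf} A. I. Bufetov, \emph{Limit theorems for translation flows}, Ann. of Math. \textbf{179} (2014).

\bibitem{BKL} O. Butterley, N. Kiamari and C. Liverani, \emph{Locating Ruelle--Pollicott resonances}, Nonlinearity \textbf{35} (2022).

\bibitem{DS} D. Dolgopyat and O. Sarig, \emph{Generic points on the staircase and irregularities in uniform distribution}, arXiv:2609.33590.

\bibitem{FLP} A. Fathi, F. Laudenbach and V. Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque \textbf{66--67} (1979).

\bibitem{FGL} F. Faure, S. Gou\"ezel and E. Lanneau, \emph{Ruelle spectrum of linear pseudo-Anosov maps}, J. \'Ec. polytech. Math. \textbf{6} (2019).

\bibitem{For} G. Forni, \emph{Deviation of ergodic averages for area-preserving flows on surfaces of higher genus}, Ann. of Math. \textbf{155} (2002).

\bibitem{Hof} A. J. Hoffman, \emph{On approximate solutions of systems of linear inequalities}, J. Res. Nat. Bur. Standards \textbf{49} (1952).

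\bibitem{HHW} W. P. Hooper, P. Hubert and B. Weiss, \emph{Dynamics on the infinite staircase}, Discrete Contin. Dyn. Syst. \textbf{33} (2013).

\bibitem{Kas} M. Kashiwara, \emph{On the holonomic systems of linear differential equations, II}, Invent. Math. \textbf{49} (1978).

\bibitem{Kato} T. Kato, \emph{Perturbation theory for linear operators}, Springer, 1966.

\bibitem{Kes} H. Kesten, \emph{On the number of self-avoiding walks}, J. Math. Phys. \textbf{4} (1963).

\bibitem{LS} F. Ledrappier and O. Sarig, \emph{Unique ergodicity for non-uniquely ergodic horocycle flows}, Discrete Contin. Dyn. Syst. \textbf{16} (2006).

\bibitem{MT} B. Marcus and S. Tuncel, \emph{Entropy at a weight-per-symbol and embeddings of Markov chains}, Invent. Math. \textbf{102} (1990).

\bibitem{McM} C. T. McMullen, \emph{Polynomial invariants for fibered 3-manifolds and Teichm\"uller geodesics for foliations}, Ann. Sci. \'Ecole Norm. Sup. \textbf{33} (2000).

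\bibitem{PP} W. Parry and M. Pollicott, \emph{Zeta functions and the periodic orbit structure of hyperbolic dynamics}, Ast\'erisque \textbf{187--188} (1990).

\bibitem{PS} M. Pollicott and R. Sharp, \emph{Pseudo-Anosov foliations on periodic surfaces}, Topology Appl. \textbf{154} (2007).

\bibitem{SS} O. Sarig and B. Schapira, \emph{The generic points for the horocycle flow on a class of hyperbolic surfaces with infinite genus}, Int. Math. Res. Not. (2008); arXiv:0803.1943.

\bibitem{Tum} Y. Tumarkin, \emph{Ergodic measures for periodic type $\Z^m$-skew-products over interval exchange transformations}, arXiv:2312.13165.

\bibitem{Zei} D. Zeilberger, \emph{A holonomic systems approach to special functions identities}, J. Comput. Appl. Math. \textbf{32} (1990).

\bibitem{Zor} A. Zorich, \emph{Deviation for interval exchange transformations}, Ergodic Theory Dynam. Systems \textbf{17} (1997).

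\end{thebibliography}

\end{document}
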